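# Simulating Spin-Chain Circuits and Multi-Qubit Gates with Borrowed Qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce two algorithms that lower the arithmetic cost of $n$-qubit state vector simulation. The first applies a free-fermion circuit of any depth, such as the Trotter circuit of a transverse-field XY (TFXY) chain, to an arbitrary state in $O(2^n n\sqrt{\log n})$ operations. Circuit compression followed by gate-by-gate simulation takes $O(2^n n^2)$ operations, and adding the optimal Walsh–Hadamard circuits of 2026 gives $O(2^n n^{3/2})$. The second applies an arbitrary dense $k$-qubit gate in $O(2^n k^{3/2})$ operations when $n\ge 243k^3$, and in $O(2^n k^2)$ operations when $n\ge 3k^2$. In the latter range, $O(2^n k)$ operations reach any prescribed accuracy. The direct kernel takes $O(2^{n+k})$ operations, and the earlier bounds polynomial in $k$ that we know of require $k=O(\log n)$. Both algorithms borrow qubits of the register to replace noncommuting operations by commuting ones. All results are proved operation counts in exact arithmetic, and no timings are reported.

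## 1 Introduction

Classical simulation remains the standard way to test a quantum algorithm before it runs on hardware. A state vector simulator stores all $2^n$ amplitudes, so its cost is naturally measured in operations per amplitude. The QCLAB++ package of Van Beeumen, Camps and Mehta [1] applies a 1- or 2-qubit gate in a single loop, at cost $O(1)$. The same scheme costs $O(2^k)$ for a dense $k$-qubit gate and $O(m)$ for a circuit of $m$ small gates. Its two benchmarks are the quantum Fourier transform (QFT) and the time evolution of a TFXY spin chain.

Several lines of work reduce these costs. Gate clustering and cache blocking improve memory traffic [2], and Clifford frames take Clifford gates out of the amplitude updates [3]. TFXY circuits of any depth can be compressed to $O(n^2)$ gates in $O(n)$ layers [4,5]. On the arithmetic side, OpenAI obtained a power saving over the fast Fourier transform [6]. Alman then showed that the Walsh–Hadamard and discrete Fourier transforms of length $2^n$ cost $O(\sqrt n)$ per amplitude [7], which matches a lower bound of OpenAI (see Ye [8, Section 14.3]). This settles the QFT benchmark. It also gives cost $O(\sqrt n)$ for a layer of gates, and hence $O(n^{3/2})$ for a compressed TFXY circuit.

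Dense gates can be treated as rectangular matrix products [9,10,11], which gives cost $2^{o(k)}$ when $k=o(n)$. They can also be treated by Alman's batched algorithm for sparse matrices, in the form given in [8, Lemma 15.2]. That algorithm has cost $k^{O(1)}$, but it uses $2^{O(k)}$ idle qubits to index the batch.

In this work, we improve on these bounds in two ways.

- Every free-fermion circuit costs $O(n\sqrt{\log n})$, regardless of its depth (Theorem 1).
- Every dense $k$-qubit gate has cost polynomial in $k$ with only $O(k^2)$ idle qubits. With $O(k^3)$ idle qubits the cost is $O(k^{3/2})$ (Theorem 2).

To our knowledge, both bounds are new. As with borrowed ancillas in circuit synthesis [12], the auxiliary qubits belong to the register and may hold arbitrary data.

The input state is arbitrary throughout. Free-fermion circuits admit polynomial-time simulation on special inputs [13], but those methods do not update a general vector of $2^n$ amplitudes.

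Section 2 derives the algorithms, going from commuting gates to dense multi-qubit gates. Section 3 covers implementation aspects, and Section 4 compares operation counts.

## 2 Efficient simulation of composite gates

Simulating an operator $A$ on $n$ qubits means computing $|\psi\rangle=A|\phi\rangle$ for a given $|\phi\rangle\in\mathbb C^{2^n}$. We use the linear circuit model of [7].

**Definition 1 (Cost).** A linear circuit is a fixed sequence of operations $w=\alpha u+\beta v$, where $u,v$ are inputs or earlier results and $\alpha,\beta\in\mathbb C$ are constants. The cost $c(A)$ is the least number of operations that computes $A|\phi\rangle$ for all $|\phi\rangle$, divided by $2^n$.

Index calculations and the preparation of constants are not counted. We have $c(AB)\le c(A)+c(B)$ and $c(A+B)\le c(A)+c(B)+1$. A matrix with at most two nonzero entries per row has cost at most 1.

We use the following result from [7, Theorems 1.1 and 1.2], which is also contained in [8, Theorem 14.1]:

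> The Walsh–Hadamard matrix $H_\ell=[(-1)^{x\cdot y}]_{x,y\in\mathbb F_2^\ell}$ has a linear circuit with $O(2^\ell\sqrt\ell)$ operations.

The same bound then holds for XOR convolution with any fixed $f:\mathbb F_2^\ell\to\mathbb C$, because

$$
(f*\phi)(y):=\sum_x f(x\oplus y)\,\phi(x),\qquad f*\phi=2^{-\ell}H_\ell\,\mathrm{diag}(H_\ell f)\,H_\ell\,\phi. \tag{1}
$$

### 2.1 Commuting gates

We begin with operators built from commuting Pauli strings. The first lemma is the usual simultaneous diagonalization [14], combined with (1).

**Lemma 1.** If $A$ is a polynomial in $r\ge1$ commuting Hermitian Pauli strings $P_1,\dots,P_r$, then $c(A)=O(\sqrt r)$.

*Proof.* Up to a phase, $P_j$ maps $|x\rangle$ to $|x\oplus p_j\rangle$ for some $p_j\in\mathbb F_2^n$. Reorder the strings so that $p_1,\dots,p_s$ is a basis of $L=\mathrm{span}(p_1,\dots,p_r)$. For $t\in\mathbb F_2^s$ put $P^t=P_1^{t_1}\cdots P_s^{t_s}$. Every $P_j$ is the product of some $P^t$ and a diagonal matrix $\Delta_j$ that commutes with all the strings.

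Fix a representative $x_0$ of a coset of $L$. Up to phases, the vectors $e_t=P^t|x_0\rangle$ are the basis states of that coset. They satisfy $P^{t'}e_t=e_{t\oplus t'}$, and each $\Delta_j$ acts on their span as a scalar. Hence $A$ acts on each coset as an XOR convolution of length $2^s$, conjugated by a diagonal matrix. Now apply (1). ∎

### 2.2 Quadratic operators

Let $a_j=Z^{\otimes j}\otimes|0\rangle\langle1|\otimes I^{\otimes(n-j-1)}$ for $0\le j<n$. The Majorana operators

$$
\gamma_{2j}=a_j+a_j^\dagger,\qquad \gamma_{2j+1}=i(a_j^\dagger-a_j)
$$

are Hermitian Pauli strings that anticommute pairwise.

Linear combinations of them are handled by a binary tree of rotations, as in the Clifford loaders of [15].

**Lemma 2.** A real linear combination $\eta$ of $r$ Majorana operators has cost $O(\sqrt r)$.

*Proof.* For distinct Majorana operators $\gamma,\gamma'$ we have

$$
\cos\theta\,\gamma+\sin\theta\,\gamma'=e^{-\theta\gamma\gamma'/2}\,\gamma\,e^{\theta\gamma\gamma'/2},
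$$

and $\gamma\gamma'$ commutes with all other Majorana operators. Pairing the terms of $\eta$ therefore gives $\eta=R^{-1}\eta'R$, where $\eta'$ is a real combination of $\lceil r/2\rceil$ Majorana operators. Both $R$ and $R^{-1}$ are polynomials in the $\lfloor r/2\rfloor$ commuting strings $i\gamma\gamma'$. By Lemma 1, $c(\eta)\le c(\eta')+O(\sqrt r)$. The resulting sum is geometric, and a single Majorana operator has cost at most 1. ∎

A quadratic operator has up to $\binom{2n}{2}$ terms, which do not all commute. Attaching auxiliary Majorana operators is a known way to cancel such signs [16]. Here the auxiliary operators act on data, so we must also remove them again. We do this with one commutator and one anticommutator.

**Lemma 3.** Every operator $Q=\sum_{p<q}M_{pq}\gamma_p\gamma_q$ with complex coefficients has cost $O(\sqrt n)$.

*Proof.* Suppose first that $Q$ involves only $r\le n$ Majorana operators. Call them $\alpha_1,\dots,\alpha_r$, and relabel the coefficients so that $Q=\sum_{p<q}M_{pq}\alpha_p\alpha_q$. Borrow $r$ other Majorana operators $\beta_1,\dots,\beta_r$, and set

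$$
\eta=\sum_{p=1}^r\beta_p,\qquad \zeta=\sum_{p=1}^r p\,\beta_p,\qquad
Q'=\sum_{p<q}\frac{M_{pq}}{4(q-p)}\,\alpha_p\alpha_q\beta_p\beta_q .
$$

Since $\{\eta,\beta_p\}=2I$ and $\{\zeta,\beta_p\}=2pI$, we obtain

$$
[\eta,\beta_p\beta_q]=2\beta_q-2\beta_p,\qquad \{\zeta,[\eta,\beta_p\beta_q]\}=4(q-p)I .
$$

The products $\alpha_p\alpha_q$ commute with $\eta$ and $\zeta$. Hence

$$
Q=\{\zeta,[\eta,Q']\}=\zeta\eta Q'-\zeta Q'\eta+\eta Q'\zeta-Q'\eta\zeta. \tag{2}
$$

Moreover, $\alpha_p\alpha_q\beta_p\beta_q=(i\alpha_p\beta_p)(i\alpha_q\beta_q)$, and the $r$ Hermitian strings $i\alpha_p\beta_p$ commute. Lemma 1 thus applies to $Q'$, and Lemma 2 applies to $\eta$ and $\zeta$. By (2), $c(Q)=O(\sqrt n)$.

For general $Q$ we may assume $n\ge8$. Divide the $2n$ Majorana operators into five groups of size at most $\lceil2n/5\rceil$. Any two groups together have at most $n$ members, so $Q$ is a sum of ten operators of the kind just treated. ∎

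### 2.3 Free-fermion circuits

A *free-fermion circuit* is a product of any number of gates $e^{\theta\gamma_p\gamma_q}$ with $p\ne q$ and $\theta$ real. Since

$$
Z_j=-i\gamma_{2j}\gamma_{2j+1},\qquad X_jX_{j+1}=-i\gamma_{2j+1}\gamma_{2j+2},\qquad Y_jY_{j+1}=i\gamma_{2j}\gamma_{2j+3},
$$

this class contains every Trotter circuit for the TFXY Hamiltonian

$$
\sum_{j=0}^{n-2}\big(J^x_jX_jX_{j+1}+J^y_jY_jY_{j+1}\big)+\sum_{j=0}^{n-1}b_jZ_j , \tag{3}
$$

including those with time-dependent coefficients.

Appending an idle qubit at most doubles the work, so we assume $n=2h$. For $g\in GL_n(\mathbb C)$, let $\Lambda(g)$ be the action of $g$ on the exterior algebra, that is,

$$
\Lambda(g)|0\cdots0\rangle=|0\cdots0\rangle,\qquad \Lambda(g)\,a_q^\dagger\,\Lambda(g)^{-1}=\sum_p g_{pq}a_p^\dagger .
$$

Then $\Lambda(gg')=\Lambda(g)\Lambda(g')$ and $\Lambda(e^K)=\exp\big(\sum_{p,q}K_{pq}a_p^\dagger a_q\big)$. If $g$ is diagonal, or differs from the identity only in a $2\times2$ principal block, then $\Lambda(g)$ has at most two nonzero entries per row.

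The main case is a *block shear*

$$
g=\begin{bmatrix}I&M\\0&I\end{bmatrix},\qquad \Lambda(g)=e^D,\qquad D=\sum_{p,q=0}^{h-1}M_{pq}\,a_p^\dagger a_{h+q}.
$$

The Taylor series of $e^D$ has $h+1$ terms. We show that only $O(\sqrt{n\log n})$ multiplications by $D$ need the full vector. The underlying fact is the concentration of the Hamming weight, which also drives the Walsh–Hadamard constructions in [7,8,17].

**Lemma 4.** For every $M\in\mathbb C^{h\times h}$, we have $c(e^D)=O(n\sqrt{\log n})$. The same holds for lower triangular block shears.

*Proof.* Define the level $\nu(x)$ of a basis state as the number of ones among its first $h$ bits minus the number among its last $h$ bits. The operator $D$ raises the level by exactly 2, so $D^{h+1}=0$. It has at most $h^2$ nonzero entries per row, and $c(D)=O(\sqrt n)$ by Lemma 3.

Put $T=\lceil\sqrt{2n\ln n}\,\rceil$, and call the states with $|\nu(x)|>T$ the *tail*. For uniform $x$, the variable $\nu(x)+h$ is binomial with parameters $n$ and $1/2$. By Hoeffding's inequality, the tail has at most

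$$
2^{n+1}e^{-2T^2/n}\le 2^{n+1}n^{-4} \tag{4}
$$

states. Write $\Pi_{\le t}$ for the projector onto levels at most $t$, and similarly for the other inequalities. We split

$$
e^D=\Pi_{\le T}\,e^D+\Pi_{>T}\,e^D\,\Pi_{\ge-T}+\Pi_{>T}\,e^D\,\Pi_{<-T}. \tag{5}
$$

*First term.* Horner's rule sets $y_h=\phi$ and $y_{j-1}=\phi+Dy_j/j$, and ends with $y_0=e^D\phi$. Because $D$ raises the level by 2, the truncated vectors $z_j=\Pi_{\le T-2j}\,y_j$ obey

$$
z_{j-1}=\Pi_{\le T-2j+2}\,(\phi+Dz_j/j),\qquad z_0=\Pi_{\le T}\,e^D\phi .
$$

For $j\le T+1$ we evaluate this step with Lemma 3. For $j>T+1$ the result is supported in the tail, and we compute each tail entry directly in $O(n^2)$ operations. By (4), the direct steps take $O(2^n/n)$ operations in total.

*Second term.* Set $w_0=\Pi_{\ge-T}\,\phi$ and $w_j=Dw_{j-1}/j$. The required vector is $\sum_{j=0}^h\Pi_{>T}\,w_j$, and $w_j$ is supported on levels at least $2j-T$. We use Lemma 3 for $j\le T$ and direct evaluation on the tail for $j>T$. The direct steps and the summation again take $O(2^n/n)$ operations.

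*Third term.* Write $M=g_1M_0g_2^{-1}$, with $g_1,g_2$ invertible and $M_0$ diagonal. Then $g=sg_0s^{-1}$, where $s=\mathrm{diag}(g_1,g_2)$ and $g_0$ is the block shear defined by $M_0$. Since $\Lambda(s)$ preserves the level,

$$
\Pi_{>T}\,e^D\,\Pi_{<-T}=\Lambda(s)\,\Pi_{>T}\,\Lambda(g_0)\,\Lambda(s^{-1})\,\Pi_{<-T}. \tag{6}
$$

In (6), both $\Lambda(s)$ and $\Lambda(s^{-1})$ act on vectors supported in the tail. Gaussian elimination within the two blocks writes $s$ and $s^{-1}$ as products of $O(n^2)$ elementary matrices. Each induced operator preserves the level and takes at most one operation per tail entry. By (4), these factors take $O(2^n/n^2)$ operations in total. The middle factor

$$
\Lambda(g_0)=\prod_{p=0}^{h-1}\big(I+(M_0)_{pp}\,a_p^\dagger a_{h+p}\big)
$$

has cost at most $h$.

Adding the three terms gives $c(e^D)=O(T\sqrt n+n)=O(n\sqrt{\log n})$. For a lower triangular shear, exchange the roles of the two halves. ∎

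Algorithm 1 collects these steps.

> **Algorithm 1: Apply block shear**
>
> **Input:** State $\phi$. **Output:** $\psi=e^D\phi$.
>
> 1. Set $z=\Pi_{\le T-2h}\,\phi$. For $j=h,\dots,1$, set $z\leftarrow\Pi_{\le T-2j+2}(\phi+Dz/j)$.
> 2. Set $w=\Pi_{\ge-T}\,\phi$ and $v=\Pi_{>T}\,w$. For $j=1,\dots,h$, set $w\leftarrow Dw/j$ and $v\leftarrow v+\Pi_{>T}\,w$.
> 3. Compute $u$ by applying the right-hand side of (6) to $\phi$.
> 4. Return $\psi=z+v+u$.
>
> A product with $D$ is evaluated directly when the required output lies in the tail, and by Lemma 3 otherwise.

It remains to reduce a whole circuit to a bounded number of block shears.

**Theorem 1.** Every free-fermion circuit $G$ on $n\ge2$ qubits can be applied exactly to an arbitrary state vector in $O(2^n n\sqrt{\log n})$ operations. The constant does not depend on the number of gates.

*Proof.* Conjugation by $G$ acts on the Majorana operators by a real orthogonal matrix. The Bloch–Messiah theorem [18] factors every such transformation into two unitary changes of modes and a middle factor. The middle factor consists of rotations $\exp\big(\theta(a_p^\dagger a_q^\dagger-a_qa_p)\big)$ on disjoint pairs of modes and particle–hole exchanges on single modes.

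The Majorana operators generate the full matrix algebra, so this action determines $G$ up to a phase. Thus

$$
G=e^{i\vartheta}\,\Lambda(u)\,G_0\,\Lambda(v),\qquad u,v\in U(n),
$$

where $G_0$ is a product of at most $n$ matrices with at most two nonzero entries per row. In particular, $c(G_0)\le n$.

By the CS decomposition [19], $u=\mathrm{diag}(u_1,u_2)\,\rho\,\mathrm{diag}(u_3,u_4)$, where $u_1,\dots,u_4\in U(h)$ and $\rho$ is a product of $h$ plane rotations. We have $c(\Lambda(\rho))\le h$. The same decomposition applies to $v$, so only four block diagonal factors remain.

For invertible $B$, put $W(B)=\mathrm{diag}(B,B^{-1})$ and

$$
J(B)=\begin{bmatrix}I&B\\0&I\end{bmatrix}\begin{bmatrix}I&0\\-B^{-1}&I\end{bmatrix}\begin{bmatrix}I&B\\0&I\end{bmatrix}=\begin{bmatrix}0&B\\-B^{-1}&0\end{bmatrix}.
$$

Whitehead's identity $W(B)=J(B)J(-I)$ expresses $W(B)$ as a product of six block shears. The unitary matrix $u_1u_2$ has an eigendecomposition $V\Delta V^{-1}$, and

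$$
\mathrm{diag}(u_1,u_2)=W(u_1)\,W(V^{-1})\,\mathrm{diag}(I,\Delta)\,W(V).
$$

Each block diagonal factor is therefore a product of 18 block shears and a diagonal matrix. Altogether, $G$ is a product of 72 operators covered by Lemma 4 and further factors of total cost $O(n)$. ∎

### 2.4 Multi-qubit gates

We now turn to an arbitrary matrix $U\in\mathbb C^{2^k\times2^k}$ acting on $k$ qubits, which need not be contiguous. After reindexing, the state vector consists of $2^{n-k}$ columns of length $2^k$, and each must be multiplied by $U$. We will process many columns with one XOR convolution.

Embedding matrix products in a group algebra is the approach of [20], and isolating blocks by random selection goes back to [21]. The counting in Lemma 6 is close to Alman's construction of isolated moves [7, Lemma 6.3], as described in [8, Section 15.2]. The additional point here is that a dense gate embeds directly in a convolution on polynomially many bits.

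Call an element of $\mathbb F_2^3$ a *cell*. The two cells $(0,a,0)$ have charge $-1$, the two cells $(1,0,b)$ have charge $+1$, and the other four have charge 0. For a word $x$ of cells, let $\chi(x)$ be its total charge. Let $S^-(x)$ and $S^+(x)$ be the positions of its negative and positive cells.

Fix $N\ge k$. Take a $k$-subset $P=\{p_1<\dots<p_k\}$ of $\{1,\dots,N\}$, a word $z$ on the other $N-k$ positions, and $a,b\in\mathbb F_2^k$. We extend $z$ to words of length $N$ in two ways:

- $x(P,z,a)$ has the cell $(0,a_j,0)$ at position $p_j$;
- $y(P,z,b)$ has the cell $(1,0,b_j)$ at position $p_j$.

Their XOR has the cell $(1,a_j,b_j)$ at position $p_j$ and is zero outside $P$.

Given a family $\mathcal P$ of $k$-subsets, define $f:\mathbb F_2^{3N}\to\mathbb C$ by

$$
f\big(x(P,z,a)\oplus y(P,z,b)\big)=U_{b,a}\qquad(P\in\mathcal P), \tag{7}
$$

and $f=0$ elsewhere. This is well defined because the argument determines $P$, $a$ and $b$.

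A pair $(P,z)$ is *isolated* if $P\in\mathcal P$ and no other member of $\mathcal P$ is contained in $P\cup S^-(z)$ or in $P\cup S^+(z)$.

**Lemma 5.** As $(P,z)$ ranges over the isolated pairs, the words $x(P,z,a)$ are all distinct, and so are the words $y(P,z,b)$. For isolated pairs $(P,z)$ and $(P',z')$ with $\chi(z')\ge\chi(z)$,

$$
f\big(x(P,z,a)\oplus y(P',z',b)\big)=\begin{cases}U_{b,a}&\text{if }(P,z)=(P',z'),\\0&\text{otherwise.}\end{cases}
$$

*Proof.* Write $x=x(P,z,a)$ and $y=y(P',z',b)$. The set $P$ is the only member of $\mathcal P$ inside $S^-(x)$, so $x$ determines $(P,z,a)$. Likewise, $y$ determines $(P',z',b)$.

If $f(x\oplus y)\ne0$, then $x$ and $y$ differ exactly on some $P''\in\mathcal P$. Each of these $k$ cells raises the charge by at most 2, whereas

$$
\chi(y)-\chi(x)=2k+\chi(z')-\chi(z)\ge2k .
$$

Every cell of $P''$ must therefore be negative in $x$ and positive in $y$. Isolation gives $P=P''=P'$, and then $z=z'$. The value for equal pairs is given by (7). ∎

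We call $\delta=2^km/8^N$ the *density* of a collection of $m$ isolated pairs. It is the fraction of all words occupied by their inputs.

**Lemma 6.** There is a family $\mathcal P$ whose isolated pairs have density at least $e^{-3k^2/N}/8$. There is also a family whose isolated pairs with $\chi(z)=0$ have density at least $e^{-3k^2/N}/(16\sqrt N)$.

*Proof.* Let $R=N-k$. Draw $z$ uniformly from all words of length $R$ in the first case, and from those of charge zero in the second. Let $\sigma$ be the fraction of words allowed.

The charge of a uniform cell is distributed as the sum of two fair bits minus 1. Hence $\sigma=1$ in the first case, and $\sigma=\binom{2R}{R}4^{-R}\ge1/(2\sqrt N)$ in the second.

In both cases, $j$ specified cells are all positive with probability at most $4^{-j}$. In the second case this is the probability of drawing $2j$ ones without replacement from $R$ ones and $R$ zeros. The same bound holds for negative cells.

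Fix $P$, and let $P'$ be a uniform $k$-subset. Then

$$
\mathbb E\,4^{|P\cap P'|}=\sum_{S\subseteq P}3^{|S|}\Pr[S\subseteq P']\le(1+3k/N)^k\le e^{3k^2/N}.
$$

For either sign, the expected number of $k$-subsets of $P\cup S^{\pm}(z)$ is thus at most

$$
\sum_{P'}4^{-|P'\setminus P|}\le\mu:=\binom Nk4^{-k}e^{3k^2/N}.
$$

The term $P'=P$ shows that $\mu\ge1$.

Put each $k$-subset in $\mathcal P$ independently with probability $\tau=1/(4\mu)$. By the union bound, $(P,z)$ is isolated with probability at least $\tau(1-2\tau\mu)=1/(8\mu)$. The expected density is therefore at least

$$
\frac{2^k}{8^N}\cdot\binom Nk\,\sigma\,8^R\cdot\frac1{8\mu}=\frac{\sigma}{8}\,e^{-3k^2/N},
$$

and some family attains this value. ∎

Algorithm 2 uses the isolated pairs of charge zero.

> **Algorithm 2: Apply dense $k$-qubit gate**
>
> **Input:** State $\phi$, viewed as $2^{n-k}$ columns. **Output:** $\psi$, with every column multiplied by $U$.
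>
> While unprocessed columns remain:
>
> 1. Assign one column to each isolated pair $(P,z)$ with $\chi(z)=0$, padding with zero columns if needed.
> 2. In a zero array of length $8^N$, write entry $a$ of that column at address $x(P,z,a)$.
> 3. Convolve the array with $f$, using (1).
> 4. Read entry $b$ of the output column at address $y(P,z,b)$.

**Theorem 2.** Let $A$ be the $n$-qubit operator that applies an arbitrary matrix $U$ to $k\ge1$ of the qubits. Let $N$ be an integer with $k\le N\le n/3$.

- **(a)** We have $c(A)=O(Ne^{3k^2/N})$. In particular, $c(A)=O(k^2)$ if $n\ge3k^2$.
- **(b)** For every $\varepsilon>0$ there is an operator $\tilde A$ with $\|\tilde A-A\|_2\le\varepsilon$ and $c(\tilde A)=O(\sqrt N\,e^{3k^2/N})$. In particular, $c(\tilde A)=O(k)$ if $n\ge3k^2$.
- **(c)** If $n\ge243k^3$, then $c(A)=O(k^{3/2})$.

The constants are independent of $U$ and $\varepsilon$.

*Proof.* Suppose that one convolution on $\ell\le n$ bits processes $\delta\,2^{\ell-k}$ columns. Then $\lceil2^{n-\ell}/\delta\rceil\le2^{n-\ell+1}/\delta$ convolutions process all columns. By (1), the cost is

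$$
O(\sqrt\ell/\delta). \tag{8}
$$

(a) Lemma 5 shows that Algorithm 2 is exact. Insert $\ell=3N$ and the second density of Lemma 6 into (8). The special case is $N=k^2$.

(b) Use the first family of Lemma 6 with all its isolated pairs. Multiply the inputs assigned to $(P,z)$ by $\lambda^{\chi(z)}$, and the outputs of $(P',z')$ by $\lambda^{-\chi(z')}$, where $\lambda>0$. The diagonal blocks still equal $U$. By Lemma 5, an off-diagonal block can be nonzero only if $\chi(z)>\chi(z')$, and it then carries a positive power of $\lambda$.

The computed operator therefore tends to $A$ as $\lambda\to0$, while the operation count stays fixed. This is approximation in the sense of [22]. Equation (8) gives the bound.

(c) Take $N=k^2$ in (a). Let $\mathcal X$ and $\mathcal Y$ be the sets of input and output addresses. They are disjoint, since their words have charges $-k$ and $k$. Each has density $\delta$, with $1/(16e^3k)\le\delta\le1/2$.

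We raise this density to a constant by using $r=\lceil1/(4\delta)\rceil\le81k$ slots, each holding one word. Define $F(d_1,\dots,d_r)=f(d_s)$ if $d_s$ is the only nonzero argument, and $F=0$ otherwise.

A new block is specified by a slot $s$, an isolated pair $(P,z)$ of charge zero, and words outside $\mathcal X\cup\mathcal Y$ for all other slots. Its input addresses have $x(P,z,a)$ in slot $s$, and its output addresses have $y(P,z,b)$ there. Each address determines its block.

An input and an output with different active slots differ in both of those slots, so $F$ vanishes on their XOR. If the active slots agree, the two addresses differ in that slot. Then $F$ vanishes unless all other slots agree, in which case Lemma 5 applies. Convolution with $F$ thus applies $U$ exactly and independently to every new block.

By Bernoulli's inequality and $r-1<1/(4\delta)$, the new density is

$$
r\delta(1-2\delta)^{r-1}\ge\tfrac14\big(1-2\delta(r-1)\big)\ge\tfrac18 .
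$$

The convolution uses $\ell=3k^2r\le243k^3$ bits, so (8) gives $c(A)=O(k^{3/2})$. ∎

## 3 Implementation details

Both algorithms consist of Walsh–Hadamard transforms, index permutations, diagonal scalings and sparse updates. Apart from stored constants and the workspace of the transform, they keep a bounded number of vectors of length $O(2^n)$. In Algorithm 2 the addresses are independent of $U$. The gate enters only through $H_\ell f$, so computing its constants takes one additional transform and does not change the bounds.

The gain over gate-by-gate simulation does not depend on [7]. With the textbook Walsh–Hadamard transform, Lemmas 1–3 hold with $r$ and $n$ in place of their square roots. Theorem 1 then gives cost $O(n^{3/2}\sqrt{\log n})$ instead of $O(n^2)$. Theorem 2(a) gives $O(k^3)$ instead of $O(2^k)$ for $n\ge3k^2$.

The hidden constants are large, and the intermediate maps are not unitary. In Theorem 2(b), the coefficients grow as $\varepsilon$ decreases. We claim neither numerical stability nor a speedup at the register sizes that fit on current GPUs.

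## 4 Comparison of operation counts

All entries below are operations per amplitude for an arbitrary input state.

### 4.1 Spin-chain evolution

For $d$ Trotter steps of (3), the costs are as follows.

| Method | Cost |
|---|---|
| Gate by gate [1] | $O(nd)$ |
| With compression [4,5] | $O(n\min(d,n))$ |
| With compression and the transform of [7] in each layer | $O(\sqrt n\,\min(d,n))$ |
| Theorem 1 | $O(n\sqrt{\log n})$ |

Theorem 1 gives the smallest bound whenever $d$ grows faster than $\sqrt{n\log n}$. For $d\ge n$, it saves a factor $\sqrt{n/\log n}$ over the third row. It also applies to each free-fermion segment of a larger circuit, such as an orbital rotation between diagonal interactions [5].

This comparison concerns the Hamiltonian (3) named in [1]. The gate diagram in that paper does not display the fixed basis changes that convert $ZZ$ rotations to $YY$ rotations. Without them, the circuit would not in general be a free-fermion circuit.

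The worst-case cost cannot fall below order $\sqrt n$. In the coordinates $y_j=x_0\oplus\dots\oplus x_j$, the circuit $\prod_je^{i\pi X_jX_{j+1}/4}$ equals $(e^{i\pi X/4})^{\otimes(n-1)}\otimes I$. Up to diagonal factors, this contains $H_{n-1}$, so the Walsh–Hadamard lower bound reported in [8, Section 14.3] applies. A gap of $\sqrt{n\log n}$ remains.

### 4.2 Dense gates

| Method | Range | Cost |
|---|---|---|
| Direct kernel [1] | all $k$ | $O(2^k)$ |
| Rectangular matrix multiplication [9,10,11] | $k=o(n)$ | $2^{o(k)}$ |
| Exact sparse batches [7,8] | $k\le c_0\log n$ for a constant $c_0$ | $k^{O(1)}$ |
| Theorem 2(c), exact | $243k^3\le n$ | $O(k^{3/2})$ |
| Theorem 2(a), exact | $3k^2\le n$ | $O(k^2)$ |
| Theorem 2(b), any accuracy | $3k^2\le n$ | $O(k)$ |

Lemma 15.2(b) of [8] also reaches cost $O(k)$ up to a triangular error. Its batch size is bounded by a tower of exponentials of fixed height, whereas Theorem 2(b) uses an array of length $2^{3k^2}$. When $k$ is a fixed fraction of $n$, the exponents in [10,11] are better than ours.

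These results do not improve the worst-case cost $O(m)$ for an arbitrary circuit of $m$ two-qubit gates, because a fused $k$-qubit block may contain only about $k$ gates. We leave open whether every such circuit admits an asymptotic saving.

## References

1. R. Van Beeumen, D. Camps, and N. Mehta. QCLAB++: Simulating quantum circuits on GPUs. arXiv preprint, March 2023.
2. A. Fatima and I. L. Markov. Faster Schrödinger-style simulation of quantum circuits. arXiv:2008.00216.
3. B. Chase and F. Labib. Clifft: Fast exact simulation of near-Clifford quantum circuits. arXiv:2604.27058.
4. E. Kökcü et al. Algebraic compression of quantum circuits for Hamiltonian evolution. *Phys. Rev. A* 105:032420, 2022.
5. I. D. Kivlichan et al. Quantum simulation of electronic structure with linear depth and connectivity. *Phys. Rev. Lett.* 120:110501, 2018.
6. OpenAI. An explicit power saving for the exact discrete Fourier transform. Preprint, github.com/openai/math, 2026.
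7. J. Alman. Optimal-size linear circuits for the Walsh–Hadamard transform and all finite abelian Fourier transforms. Preprint, 2026. Statements and numbering are quoted from [8].
8. L. Ye. Depth–size tradeoffs for the Walsh–Hadamard transform. arXiv:2612.27217.
9. G. Lotti and F. Romani. On the asymptotic complexity of rectangular matrix multiplication. *Theoret. Comput. Sci.* 23:171–185, 1983.
10. P. Uznański. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494.
11. A. Amanov, M. van den Berg, and J. Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054.
12. A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52:3457, 1995.
13. B. M. Terhal and D. P. DiVincenzo. Classical simulation of noninteracting-fermion quantum circuits. *Phys. Rev. A* 65:032325, 2002.
14. E. van den Berg and K. Temme. Circuit optimization of Hamiltonian simulation by simultaneous diagonalization of Pauli clusters. *Quantum* 4:322, 2020.
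15. I. Kerenidis and A. Prakash. Quantum machine learning with subspace states. arXiv:2202.00054.
16. F. Verstraete and J. I. Cirac. Mapping local Hamiltonians of fermions to local Hamiltonians of spins. *J. Stat. Mech.* P09012, 2005.
17. J. Alman and R. Williams. Probabilistic rank and matrix rigidity. *STOC*, 2017.
18. C. Bloch and A. Messiah. The canonical form of an antisymmetric tensor and its application to the theory of superconductivity. *Nuclear Physics* 39:95–106, 1962.
19. G. H. Golub and C. F. Van Loan. *Matrix Computations*, 4th edition. Johns Hopkins University Press, 2013.
20. H. Cohn, R. Kleinberg, B. Szegedy, and C. Umans. Group-theoretic algorithms for matrix multiplication. *FOCS*, 2005.
21. D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.* 9:251–280, 1990.
22. D. Bini, M. Capovani, F. Romani, and G. Lotti. $O(n^{2.7799})$ complexity for $n\times n$ approximate matrix multiplication. *Inform. Process. Lett.* 8:234–235, 1979.
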